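\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hspace{1mm}$\blacksquare$\par}
\setlist[enumerate]{label=\arabic*),itemsep=0pt}
\newcommand{\ew}{\operatorname{ew}}
\newcommand{\fw}{\operatorname{fw}}
\newcommand{\lw}{\operatorname{lw}}
\title{Distant Faces with 3-Lists on Surfaces:\\ Constant Distance and Logarithmic Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
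Nevin showed that a graph on a surface of Euler genus $g$ can be colored from lists of size five even if some of its faces have only lists of size three and a precolored edge, provided that the face-width and the distances between these faces are exponential in $g$. We prove that face-width $O(\log g)$ and constant distance suffice. Both bounds are optimal up to constant factors. In fact, logarithmic edge-width suffices, as long as none of these faces comes within a constant distance of itself along a noncontractible curve. We deduce a corresponding theorem for precolored 2-colored components. For precolored vertices at constant distance, it lowers the edge-width required by a theorem of Postle and Thomas from linear to logarithmic in $g$.

\section{Background and Motivation}

Graphs are finite and simple, and surfaces are compact, connected and without boundary. A \emph{list-assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors, and an \emph{$L$-coloring} is a proper coloring in which each $v$ gets a color from $L(v)$. An $L$-coloring of a vertex set is an $L$-coloring of the subgraph it induces. Thomassen \cite{T94} derived the 5-choosability of planar graphs from the following statement.

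\begin{theorem}\label{Thom}
Let $G$ be a plane graph with outer cycle $C$, and let $xy\in E(C)$ be $L$-colorable. If the other vertices of $C$ have lists of size at least three, and the vertices off $C$ have lists of size at least five, then $G$ is $L$-colorable.
\end{theorem}

We are interested in allowing many such faces, on an arbitrary surface.

\begin{defn}
A face $U$ of an embedded graph is \emph{restricted} with respect to $L$ if
\begin{enumerate}
\item some edge $xy$ of its boundary $\partial U$ is $L$-colorable, and all other vertices of $\partial U$ have lists of size at least three; OR
\item $\partial U$ is a cycle of length at most four whose vertex set is $L$-colorable.
\end{enumerate}
\end{defn}

\begin{defn}
Let $G$ be embedded on a surface. The \emph{edge-width} $\ew(G)$ is the least length of a noncontractible cycle of $G$. The \emph{face-width} $\fw(G)$ is the least number of points in which a noncontractible closed curve meets $G$. The \emph{local width} $\lw(U)$ of a face $U$ is the least length of a path of $G$ that forms a noncontractible closed curve together with an arc through $U$. The minimum of the empty set is $\infty$.
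\end{defn}

Let $g$ denote the Euler genus. DeVos, Kawarabayashi and Mohar \cite{DKM} proved that embeddings of large edge-width are 5-choosable, and Postle and Thomas \cite{Hyp} showed that edge-width $O(\log g)$ is enough. Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle \cite{DLMP} proved that, in the plane, vertices at constant pairwise distance may be precolored. On surfaces this is known for constant distance and edge-width $O(g)$ \cite{Hyp}, and for distance and edge-width both $O(\log g)$ \cite{Thesis}. Restricted faces at constant distance in the plane were treated by Postle and Thomas \cite{Many} and by Nevin \cite{N0}. For restricted faces on surfaces, the best result we know of is Nevin's \cite[Theorem 1.4]{N3}, proved over the three papers \cite{N1,N2,N3}. It requires both the face-width and the distances to be exponential in $g$. Our main result is the following.

\begin{theorem}\label{Main}
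There is an absolute constant $D$ with the following property. Let $G$ be embedded on a surface of Euler genus $g$, let $L$ be a list-assignment for $G$, and let $U_1,\ldots,U_m$ be restricted faces such that every vertex outside their boundaries has a list of size at least five. Suppose that
\begin{enumerate}
\item $d(\partial U_i,\partial U_j)\geq D$ whenever $i\neq j$; AND
\item $\ew(G)\geq D\log_2(g+2)$; AND
\item $\lw(U_i)\geq D$ for each $i$.
\end{enumerate}
Then $G$ is $L$-colorable.
\end{theorem}

Since $\fw(G)\leq\ew(G)$ and $\fw(G)\leq\lw(U)+1$ for every face $U$, we obtain Nevin's theorem with optimal bounds.

\begin{cor}\label{FW}
Theorem \ref{Main} remains true if 2) and 3) are replaced by $\fw(G)\geq D\log_2(g+2)$.
\end{cor}

Nevin \cite{N1} observed that large edge-width alone does not suffice. Theorem \ref{Main} shows that a condition independent of $g$ is all that has to be added. The same method applies to the precolored 2-colored components that Thomassen asked about in \cite{T97}.

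\begin{theorem}\label{Comp}
Let $G$ be embedded on a surface of Euler genus $g$ with $\ew(G)\geq D\log_2(g+2)$. Let $K_1,\ldots,K_m$ be connected subgraphs at pairwise distance at least $D$, such that every noncontractible cycle has at least $D$ edges outside $K_1\cup\cdots\cup K_m$. If all other vertices have lists of size at least five, then every $L$-coloring of $\bigcup_iV(K_i)$ that uses at most two colors on each $K_i$ extends to an $L$-coloring of $G$.
\end{theorem}

If each $K_i$ is a single vertex, the condition on noncontractible cycles is automatic. So precolored vertices need only constant distance and logarithmic edge-width. In general the condition cannot be dropped, even when the face-width is large. The version of Theorem \ref{Comp} printed as \cite[Theorem 1.5]{N3} has no such condition, and Proposition \ref{Mobius} gives a counterexample to it. This does not affect Nevin's theorem on faces.

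\section{Conventions and Structure of this Paper}

\begin{defn}
Let $G$ be a graph with list-assignment $L$, and let $S\subseteq V(G)$. A \emph{precoloring} of $S$ gives each vertex of $S$ an arbitrary color. An \emph{extension} of it to $G$ is an $L$-coloring of $G-S$ in which no vertex has the color of a neighbor in $S$. Thus the lists on $S$ and the edges inside $S$ play no role. We call $G$ \emph{$S$-critical} if, for each $v\notin S$, some precoloring of $S$ extends to $G-v$ but not to $G$.
\end{defn}

\begin{obs}\label{Crit}
Let $G$ be $S$-critical. Then
\begin{enumerate}
\item each $v\notin S$ has degree at least $|L(v)|$; AND
\item if $S\subseteq S'$, $W$ is the vertex set of a union of components of $G-S'$, and $T\subseteq S'$ contains all neighbors of $W$ in $S'$, then $G[W\cup T]$ is $T$-critical; AND
\item criticality is preserved when a vertex of $S$ is split into several vertices of $S$ that share out its edges.
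\end{enumerate}
\end{obs}

Only 2) needs comment. Given $v\in W$, take a precoloring of $S$ that extends to $G-v$ but not to $G$, and restrict the resulting coloring of $G-v$ to $T$.

Besides Theorem \ref{Thom}, we use two theorems of Postle and Thomas as black boxes.

\begin{theorem}[{\cite[Theorem 1.3]{Two}}]\label{TwoTwo}
Let $G$ be a plane graph with outer cycle $C$. Suppose that the vertices off $C$ have lists of size at least five, that two vertices of $C$ have lists of size at least two, and that the other vertices of $C$ have lists of size at least three. Then $G$ is $L$-colorable.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.4 and 3.18]{Hyp}}]\label{Linear}
There is an integer $c\geq1$ such that, if $G$ is an $S$-critical graph on a surface of Euler genus $g$ and every vertex outside $S$ has a list of size at least five, then $|V(G)|\leq c(|S|+g)$.
\end{theorem}

In \cite{Hyp}, criticality is defined in terms of all proper subgraphs containing $S$. To get the form above, delete the edges inside $S$ and take a minimal subgraph containing $S$ to which the same precolorings extend. This subgraph is critical in the sense of \cite{Hyp} unless it equals $S$, and it contains every vertex of $G$.

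\begin{defn}
A \emph{canvas} is a graph with a list-assignment, drawn in a closed disc so that the vertices on the boundary circle are $q_0,\ldots,q_n,r_t,\ldots,r_1$ in cyclic order. We call $Q=(q_0,\ldots,q_n)$ the \emph{front}, $R=\{r_1,\ldots,r_t\}$ the \emph{rim}, and the other vertices \emph{inner}. Rim vertices have lists of size at least three, and inner vertices have lists of size at least five. Either of $Q,R$ may be empty, and consecutive boundary vertices need not be adjacent. The canvas is \emph{critical} if it is $Q$-critical.
\end{defn}

Theorems \ref{Thom} and \ref{TwoTwo} apply to such drawings, since we can complete the boundary to a cycle using new vertices with new colors. When we delete a boundary vertex, we may pull its inner neighbors along their edges onto the boundary. We often cut a canvas along a path and add that path to the front of each piece. By Observation \ref{Crit}, the pieces of a critical canvas are critical.

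\begin{obs}\label{Small}
If $|Q|\leq2$, or if $R=\varnothing$ and $|Q|\leq4$, then every precoloring of $Q$ extends. Hence a critical canvas of either kind has no vertex outside $Q$. In any critical canvas, the only possible rim neighbor of $q_0$ is $r_1$, and that of $q_n$ is $r_t$.
\end{obs}

The case $|Q|\leq2$ is Theorem \ref{Thom}, after we identify $q_0$ and $q_1$ if their colors agree and join them otherwise. The second case reduces to the first by deleting $q_2,q_3$ and removing their colors from the lists of their neighbors. Finally, an edge $q_0r_s$ cuts off a canvas with a front of size two that contains $r_1,\ldots,r_{s-1}$.

The rest of the paper is organized as follows. Sections \ref{ShortSec} and \ref{MoveSec} prove Proposition \ref{Screen}, which says that the rim of a critical canvas can be cut off by $O(|Q|)$ vertices. A stronger linear bound follows from the bottleneck theorem of Postle's thesis \cite[Theorem 3.12.1]{Thesis}, on which the planar argument of \cite{Many} is built; we give a short direct proof of what we need. Section \ref{MinSec} studies a minimal counterexample. Section \ref{EndSec} combines Proposition \ref{Screen} with Theorem \ref{Linear} to find a short noncontractible cycle in it. Section \ref{SharpSec} shows that the hypotheses are needed. The strategy of playing a linear bound for critical graphs against the size of neighborhoods comes from \cite{Hyp,Many}. Advancing a precolored boundary across vertices with three neighbors on it is a device of \cite{DLMP,Disc,N3}.

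\section{Fronts with at Most Three Vertices}\label{ShortSec}

The next lemma is proved by the color-reserving argument of \cite{T94}. See \cite{T07} for a full analysis of precolored paths on three vertices.

\begin{lemma}\label{Choice}
Consider a canvas with front $(u,x)$ in which $v=r_t$ is adjacent to $x$, and fix a color for $u$. Then
\begin{enumerate}
\item for any color of $x$ and any two other colors in $L(v)$, some extension uses one of these two on $v$; AND
\item there is a set $A$ of at most two colors such that, whenever $x$ gets a color outside $A$, there are two extensions that differ on $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1), replace $L(v)$ by the two colors together with the color of $x$, and apply Observation \ref{Small}.

We prove 2) by induction on the number of vertices. If $u$ has no rim neighbor, delete $u$ and remove its color from the lists of its neighbors. By Observation \ref{Small} with front $(x,v)$, every color of $v$ other than that of $x$ extends, so we take $A=\varnothing$.

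Otherwise, let $r$ be the rim neighbor of $u$ of largest index. The vertices cut off by the edge $ur$ can be colored last, by Observation \ref{Small}, so we may assume that $r=r_1$. Let $A_0$ consist of two colors of $L(r)$ different from that of $u$.

Suppose that $r$ is adjacent to $x$. We take $A=A_0$ and color $x$ outside $A_0$. The vertices cut off by the path $urx$ can be colored last. If $r=v$, both colors of $A_0$ extend. If $r\neq v$, give $v$ any color other than that of $x$, let the list of $r$ be $A_0$ together with the color of $x$, and apply Observation \ref{Small} with front $(x,v)$ on the other side of $xr$.

Now suppose that $r$ is not adjacent to $x$, so $r\neq v$. The vertices cut off by an edge from $r$ to the rim can be colored last, so we may assume that $r$ has at most one rim neighbor. Delete $r$, remove $A_0$ from the lists of its inner neighbors, and add those neighbors to the rim. Take the set $A$ given by induction. Every extension to the smaller canvas extends to $r$ using a color of $A_0$.
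\end{proof}

\begin{obs}\label{Tripod}
Suppose that an inner vertex $y$ of a critical canvas is adjacent to $q_{j-1},q_j,q_{j+1}$. By Observation \ref{Small}, the paths $q_{j-1}yq_j$ and $q_jyq_{j+1}$ cut off no vertices. So deleting $q_j$ and putting $y$ in its place gives a critical canvas.
\end{obs}

\begin{lemma}\label{Shallow}
In a critical canvas with $|Q|\leq3$, every vertex outside $Q$ is at distance at most one from $R$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices outside $Q$. We may assume that there is one, so $|Q|=3$ by Observation \ref{Small}.

We first show that either $q_1$ has a rim neighbor or some inner vertex is adjacent to all of $Q$. Suppose not, precolor $Q$, and remove the colors used from the lists of the neighbors. Inner vertices keep at least three colors, and on the rim only $r_1$ and $r_t$ lose any. The precoloring then extends by Theorem \ref{TwoTwo}, or by Theorem \ref{Thom} if $r_1=r_t$. This contradicts criticality.

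If $q_1$ has a rim neighbor $r$, cut along $q_1r$ and apply induction to both pieces. Otherwise, let $y$ be an inner vertex adjacent to all of $Q$, and apply induction to the canvas with front $(q_0,y,q_2)$. It remains to show that $y$ has a rim neighbor. As $y$ has degree at least five, the new canvas has a vertex off its front. If $y$ had no rim neighbor, the previous paragraph would give an inner vertex adjacent to $q_0,y,q_2$. Then $y$ would have degree four by Observation \ref{Tripod}, which is false.
\end{proof}

\section{Moving a Long Front}\label{MoveSec}

\begin{defn}
A \emph{screen} of a canvas $K$ is a set $Y\subseteq V(K)$ such that every component of $K-Y$ that meets $R$ is disjoint from $Q$ and has all its vertices at distance at most one from $R$.
\end{defn}

\begin{prop}\label{Screen}
Every critical canvas has a screen of size at most $60|Q|$.
\end{prop}

The idea is to push the front forward until the canvas can be cut into pieces with shorter fronts. Only the steps at the two ends of the front add to the screen, and we show that at most eight of these are needed.

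\begin{defn}\label{Red}
A critical canvas with $n\geq3$ is \emph{reducible} if
\begin{enumerate}[label=\alph*)]
\item an inner vertex is adjacent to $q_a$ and $q_b$, where $b-a\geq3$; OR
\item a rim vertex is adjacent to some $q_j$ with $2\leq j\leq n-2$; OR
\item a rim vertex has a neighbor in $\{q_0,q_1\}$ and a neighbor in $\{q_{n-1},q_n\}$.
\end{enumerate}
In an irreducible one we allow the following \emph{moves}.
\begin{enumerate}
\item For $1\leq j\leq n-1$, a \emph{$j$-move} replaces $q_j$ by an inner vertex adjacent to $q_{j-1},q_j,q_{j+1}$, as in Observation \ref{Tripod}.
\item A \emph{$0$-move} is available if $q_1$ has a rim neighbor. Let $r$ be the one of largest index. The edge $q_1r$ cuts off a canvas with front $(q_0,q_1,r)$, the \emph{cap} of the move. We delete the cap except for $q_1$ and $r$, and put $r$ in the place of $q_0$. An \emph{$n$-move} is the mirror image of a $0$-move.
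\end{enumerate}
We call $j$ the \emph{position} of a $j$-move, and we say that the move \emph{places} the new front vertex. Moves at positions $0$ and $n$ are \emph{end moves}.
\end{defn}

A move produces a critical canvas with the same $n$ and with fewer vertices off the front. The deleted vertices have no neighbors off the new front.

\begin{lemma}\label{Eight}
From any critical canvas with $n\geq3$ and a vertex outside $Q$, a reducible canvas can be reached by a (possibly empty) sequence of moves that includes at most eight end moves.
\end{lemma}

\begin{proof}
Suppose not, so that every canvas reached below is irreducible. We show that every precoloring of $Q$ extends, contrary to criticality. We use three facts.

First, a coloring of the current front extends to the vertices placed or deleted by the next move. For $1\leq j\leq n-1$, the vertex placed by a $j$-move has exactly three neighbors on the front, so it has at least two available colors. The vertex placed by a $0$-move has no neighbors on the front other than $q_0,q_1$, and we color the cap by Observation \ref{Small} with front $(q_0,q_1)$. The case of an $n$-move is symmetric.

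Second, two consecutive moves whose positions differ by at least two can be interchanged. Indeed, neither changes a front vertex used by the other, and they act on parts of the disc that have no vertex off the front in common.

Third, between any two $0$-moves there is a $1$-move, since after a $0$-move $q_1$ has no rim neighbor. Also, between any two $1$-moves there is a $0$-move or a $2$-move. Otherwise, by the second fact, we could make two $1$-moves consecutive, and the vertex placed by the first would have degree four.

\begin{claim}\label{Pattern}
Suppose a sequence of moves ends with its third $0$-move. By interchanging moves and dropping moves from the end, we can make it end with positions $2,1,0$ or with positions $1,0,1,0$.
\end{claim}

\begin{claimproof}
The sequence has at least two $1$-moves. After the last of them, all moves but the final one have position at least two. We shift these past the final $0$-move and drop them. Now consider the moves between the last two $1$-moves, of which at most one is a $0$-move. If there is a $2$-move among them, take the last one. We shift the later moves of position at least three to the end and drop them, and we shift the $0$-move, if it comes later, to just before this $2$-move. This gives $2,1,0$. If there is no $2$-move, then there is a $0$-move, and dropping the moves of position at least three in the same way gives $1,0,1,0$.
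\end{claimproof}

We say that a sequence of moves \emph{frees $q_0$} if it ends with a $0$-move and every coloring of the initial front has two extensions, to all the vertices placed or deleted, that agree on the final $q_1,\ldots,q_n$ and differ on the final $q_0$.

\begin{claim}\label{Free}
If a sequence of moves ends with its third $0$-move, then there is a sequence that frees $q_0$ and uses no position more often.
\end{claim}

\begin{claimproof}
Apply Claim \ref{Pattern}, and color along all moves that precede the final pattern. Let $q_0,\ldots,q_n$ be the front at that point.

\textbf{Case 1:} The last moves have positions $2,1,0$.

Let them place $y,x,r$ respectively. We leave $y$ uncolored for the moment. At least three colors of $L(x)$ differ from those of $q_0$ and $q_1$. By 2) of Lemma \ref{Choice}, applied to the cap with $u=q_0$, one of them has two extensions to the cap that differ on $r$. Give $x$ this color. By irreducibility, the only colored neighbors of $y$ are $q_1,q_2,q_3,x$, so one color for $y$ suits both extensions.

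\textbf{Case 2:} The last moves have positions $1,0,1,0$.

Let them place $x,f,x',r$ respectively. The two caps have fronts $(q_0,x,f)$ and $(f,x',r)$, and $x'$ is adjacent to $f,x,q_2$. Let $a,b$ be two colors available for $x$. If $|L(f)\setminus\{a\}|\geq3$, then by 1) of Lemma \ref{Choice}, coloring $x$ with $a$ gives two extensions to the first cap that differ on $f$. The sequence without its last two moves then frees $q_0$. The same applies to $b$, so we may assume that $|L(f)|=3$ and $a,b\in L(f)$. Extend each of the two colorings of $x$ to the first cap, and let $\alpha,\beta$ be the resulting colors of $f$.

Suppose that $\alpha=\beta$, and give $f$ this color. At least three colors of $L(x')$ differ from those of $f$ and $q_2$. By 2) of Lemma \ref{Choice}, one of them has two extensions to the second cap that differ on $r$. We give $x'$ this color, and use a coloring of the first cap in which $x$ has a different color.

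Suppose that $\alpha\neq\beta$. Give $x'$ a color $\gamma\notin L(f)$ different from that of $q_2$, so $\gamma\notin\{a,b,\alpha,\beta\}$. Give $r$ any color other than $\gamma$; there are at least two. Apply Observation \ref{Small} to the second cap with front $(x',r)$, where $f$ has the list $\{\alpha,\beta,\gamma\}$. Then $f$ receives $\alpha$ or $\beta$, and we use the corresponding coloring of the first cap.
\end{claimproof}

Now make moves until either none is available or three have been made at the same end. In the latter case we may assume by symmetry that these are $0$-moves, and we replace the sequence by one that frees $q_0$. We then continue with moves of position at least two, until either none is available or three further $n$-moves have been made. In the latter case we replace this second sequence by one that frees $q_n$, using the mirror image of Claim \ref{Free}. We then make moves of positions $2,\ldots,n-2$ for as long as possible. There are at most $3+2+3=8$ end moves in all.

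Color along these moves. Once an end has been freed, we leave it uncolored, with a list consisting of its two possible colors. By irreducibility, no vertex colored later is adjacent to it. So either color can be chosen at the end, together with the matching colors on the deleted vertices.

In the final canvas, remove the colors of the colored front vertices from the lists of their neighbors. No inner vertex has three colored neighbors, since these would be consecutive and would give a further permitted move. None of $q_1,\ldots,q_{n-1}$ has a rim neighbor. Thus the only rim vertices that lose a color are $r_1$, if $q_0$ was not freed, and $r_t$, if $q_n$ was not freed. By c) of Definition \ref{Red}, no rim vertex loses two colors. So all uncolored vertices with lists of size less than five are on the outer face of the uncolored graph. They have lists of size at least three, except for at most one vertex at each end, which has a list of size at least two. By Theorem \ref{TwoTwo}, the coloring extends.
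\end{proof}

\begin{proof}[Proof of Proposition \ref{Screen}]
If $|Q|\leq3$, then $Q$ is a screen by Lemma \ref{Shallow}. We show by induction that for $n\geq3$ there is a screen of size at most $30(2n-5)$. We may assume that some vertex lies outside $Q$. Let $K'$ be the reducible canvas given by Lemma \ref{Eight}. By Lemma \ref{Shallow}, a screen of $K'$ together with the fronts of the at most eight caps is a screen of the original canvas. It therefore suffices to find a screen of $K'$ of size at most $30(2n-5)-24$. We follow the cases of Definition \ref{Red}.

In case a), let $y$ be the inner vertex. Replacing $q_{a+1},\ldots,q_{b-1}$ by $y$ gives a critical canvas with the same rim and a shorter front, and any screen of it is a screen of $K'$. It has a screen of size at most $\max\{3,30(2n-7)\}$.

In case b), let $r$ be the rim vertex. The edge $q_jr$ cuts $K'$ into two canvases whose parameters satisfy $3\leq n_1,n_2<n$ and $n_1+n_2=n+2$. Their screens together with $r$ form a screen of size at most $30(2n-6)+1$.

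In case c), let $r$ be the rim vertex. The rest of the rim lies in two canvases with fronts of size at most three, so $\{q_0,q_1,q_{n-1},q_n,r\}$ is a screen by Lemma \ref{Shallow}.

In each case the required bound holds.
\end{proof}

\section{Properties of a Minimal Counterexample}\label{MinSec}

Let $c$ be as in Theorem \ref{Linear}, and set
$$w:=240c+2\qquad\text{and}\qquad D:=8000cw.$$
As in \cite{Many}, we represent each special face by a new vertex inside it.

\begin{defn}
A \emph{rooted embedding} consists of a graph $G^+$ on a surface $\Sigma$, an independent set $Z\subseteq V(G^+)$ of \emph{roots} with disjoint neighborhoods, a list-assignment for $G:=G^+-Z$, a partition $N(z)=P_z\cup R_z$ for each root $z$, and a precoloring of $S:=\bigcup_zP_z$, such that
\begin{enumerate}
\item the vertices of each $R_z$ have lists of size at least three, and the vertices of $G$ with no neighbor in $Z$ have lists of size at least five; AND
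\item for each root $z$, either $P_z$ consists of at most two vertices, consecutive in the cyclic order around $z$, or $R_z=\varnothing$ and $|P_z|\leq4$.
\end{enumerate}
It is \emph{colorable} if the precoloring extends to $G$. A walk in $G^+$ from a root to a root is \emph{essential} if its ends are distinct, or if it is closed and noncontractible. The rooted embedding is \emph{admissible} if every essential walk has length at least $D$ and $\ew(G)\geq D\log_2(g+2)$, where $g$ is the Euler genus of $\Sigma$.
\end{defn}

A shortest essential walk has no root as an internal vertex, since otherwise one of its two parts would be essential.

\begin{theorem}\label{Rooted}
Every admissible rooted embedding is colorable.
\end{theorem}

\begin{prop}
Theorem \ref{Rooted} implies Theorems \ref{Main} and \ref{Comp}.
\end{prop}

\begin{proof}
For Theorem \ref{Main}, put a root in each $U_i$ and join it once to each vertex of $\partial U_i$. Let $P_z$ consist of the ends of the distinguished edge, or of the vertices of the short cycle, and color it properly from its lists. In the first case, draw the two edges to $P_z$ so that they are consecutive. A walk between distinct roots has length at least $D$ by 1). Consider a closed walk $za\cdots bz$ of length less than $D$ with no internal root. By 2), the closed subwalks of $a\cdots b$ are contractible, so $a\cdots b$ is homotopic to a path of length less than $D$. By 3), the whole walk is contractible. So the rooted embedding is admissible.

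For Theorem \ref{Comp}, contract a spanning tree of each $K_i$ to a root, and delete loops and duplicate edges. Remove the colors used on $K_i$ from the lists of its neighbors, and set $P_z=\varnothing$. A noncontractible closed walk of length less than $D$ at a root would give a noncontractible closed walk, and hence a noncontractible cycle, of the original graph with fewer than $D$ edges outside $\bigcup_iK_i$. So this rooted embedding is admissible too.
\end{proof}

From now on, we fix a counterexample to Theorem \ref{Rooted} with $|V(G)|$ minimum and, subject to that, with $g$ minimum. We delete any isolated roots. If $P_z=\varnothing$, we precolor one neighbor of $z$ from its list. Thus each $P_z$ is nonempty.

\begin{lemma}\label{Basic}
The following hold.
\begin{enumerate}
\item $G$ is $S$-critical, $G^+$ is connected, and every face of $G^+$ is a disc; AND
\item each root $z$ is an end of an essential walk, and for each integer $0\leq k<D/3$ some vertex is at distance exactly $k$ from $z$; AND
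\item if $R_z\neq\varnothing$, then any two adjacent neighbors of $z$ are consecutive around $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting vertices preserves admissibility, so $G$ is $S$-critical and $G^+$ is connected. Suppose some face is not a disc. Cap off the boundary of a regular neighborhood of $G^+$ with discs, obtaining a surface $\Sigma'$ of smaller genus. The identity map on this neighborhood extends to a continuous map $\Sigma\to\Sigma'$, because the boundary curves are contractible in $\Sigma'$. So closed walks that are contractible in $\Sigma$ stay contractible, and we have a counterexample on $\Sigma'$. This proves 1).

If $z$ is not an end of an essential walk, then $Z=\{z\}$ and, by 1), $\Sigma$ is a sphere. Then $G$ is a canvas with front $P_z$ and rim $R_z$, and it is colorable by Observation \ref{Small}, a contradiction. Suppose next that all vertices are at distance less than $D/3$ from $z$. Then $Z=\{z\}$, and the closed walks at $z$ are generated by the fundamental closed walks of a breadth-first tree. These have length less than $D$, so they are contractible, and again there is no essential walk. This proves 2).

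For 3), let $u,v\in N(z)$ be adjacent but not consecutive. The triangle $zuv$ is contractible, so it separates $\Sigma$ into two closed sides. Each side has a neighbor of $z$ in its interior, and one side contains $P_z$. By minimality, we can color the part of $G$ on that side. Again by minimality, we can then color the other side, taking $P_z=\{u,v\}$ there. This colors $G$, a contradiction.
\end{proof}

Next we show that a precolored vertex lies on a nearly shortest essential walk. Otherwise we could perform one step of Thomassen's induction at that vertex.

\begin{lemma}\label{Escape}
If $R_z\neq\varnothing$ and $p\in P_z$, then there is an essential walk of length at most $D+2$ that starts with the edge $zp$ and has no internal root.
\end{lemma}

\begin{proof}
If $p$ has no neighbor in $R_z$, let $y:=p$, and let $A$ consist of the color of $p$. Otherwise, let $y\in R_z$ be a neighbor of $p$, and let $A$ consist of two colors of $L(y)$ different from that of $p$. Remove $A$ from the lists of the neighbors of $y$ outside $N[z]$. Contract the edge $zy$ into $z$, delete the new duplicate edges, and add the new neighbors of $z$ to $R_z$. The result is a rooted embedding in which $G$ is replaced by $G-y$.

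Any coloring of it gives a coloring of the original. This is clear if $y=p$. If $y\neq p$, then by 3) of Lemma \ref{Basic}, $y$ has at most one neighbor in $N(z)\setminus\{p\}$, so a color of $A$ is available for $y$.

By minimality, the new rooted embedding is not admissible. So it has an essential walk of length at most $D-1$ with no internal root. The corresponding walk in $G^+$ must have $y$ as an end, since $G^+$ is admissible, and we may assume that it starts at $y$. Prefix it with the edge $zp$ if $y=p$, and with the path $zpy$ otherwise. If it also ends at $y$, append the edge $yz$. When $y\neq p$ the triangle $zpy$ is contractible, so in either case the resulting walk is essential.
\end{proof}

\section{Completing the Proof of Theorem \ref{Rooted}}\label{EndSec}

\begin{proof}[Proof of Theorem \ref{Rooted}]
We continue with the minimal counterexample. Call a closed disc in $\Sigma$ \emph{bad} if it is bounded by a cycle of $G^+$ of length at most $2w+1$ and contains a root at distance at least $D/3$ from that cycle.

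If there is a bad disc, let $\Delta$ be an inclusion-minimal one and let $C$ be its boundary cycle. Let $H$ be the part of $G^+$ in $\Delta$ with the edges of $C$ removed, regarded as a graph in the plane $\Sigma_0\supseteq\Delta$, and set $g_0:=0$. If there is no bad disc, set $\Delta:=\Sigma_0:=\Sigma$, $C:=\varnothing$, $H:=G^+$ and $g_0:=g$.

Let $Z_0:=Z\cap\Delta$ and $m:=|Z_0|$. Call a vertex of $H$ \emph{deep} if its distance in $H$ from $Z_0$ is at least three, and let $N$ be the number of deep vertices. By averaging, we can fix $i\in\{3,\ldots,w\}$ such that the number $\ell$ of vertices at distance exactly $i$ from $Z_0$ in $H$ satisfies
\begin{equation}\label{Layer}
\ell\leq\frac{N}{w-2}=\frac{N}{240c}.
\end{equation}

\begin{claim}\label{Lower}
$N>0$ and $N\geq mD/8$.
\end{claim}

\begin{claimproof}
If $m=0$, then $H=G$ and all vertices are deep, so suppose that $m\geq1$. Roots are at pairwise distance at least $D$, so at most one of them is at distance less than $D/3$ from $C$. At least one root of $Z_0$ is not, so at least $m/2$ are not. For each such root $z$, Lemma \ref{Basic} gives a vertex at distance $k$ from $z$ whenever $3\leq k<D/3$. These are at least $D/4$ vertices. They lie in $\Delta$, they are deep, and different roots give different vertices.
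\end{claimproof}

For $z\in Z_0$, let $B_z$ be the subgraph of $H$ induced by the vertices at distance at most $i$ from $z$ in $H$. These subgraphs are pairwise disjoint.

\begin{claim}\label{Disc}
For each $z\in Z_0$ there is a closed disc $\Omega_z\subseteq\Sigma_0$ that contains $B_z$ and no other root, and whose boundary is a boundary curve of a thin regular neighborhood of $B_z$.
\end{claim}

\begin{claimproof}
Let $\Sigma_z$ be $\Sigma_0$ with the points of $Z_0\setminus\{z\}$ removed. A fundamental cycle of a breadth-first tree of $B_z$ has length at most $2w+1$ and is contractible in $\Sigma$, by admissibility. So it bounds a disc in $\Delta$. This disc is not bad: either there are no bad discs, or it is properly contained in $\Delta$, because the cycle has no edge of $C$. Every other root is at distance at least $D-w\geq D/3$ from the cycle, so the disc contains no other root. It follows that every closed walk of $B_z$ is contractible in $\Sigma_z$.

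Hence each boundary curve of a thin regular neighborhood of $B_z$ bounds a disc in $\Sigma_z$. If none of these discs contains $B_z$, then $\Sigma_z$ is the union of the neighborhood and the discs, so it is a simply connected closed surface. Then $\Sigma$ is a sphere and $Z=\{z\}$, contrary to 2) of Lemma \ref{Basic}. So one of the discs contains $B_z$.
\end{claimproof}

Let $X_z$ be the set of vertices in $\Omega_z$, other than $z$, that lie on $C$ or have a neighbor in $H$ outside $\Omega_z$. Each vertex of $X_z$ belongs to $B_z$ and is incident with the outer face of the part of $H$ in $\Omega_z$. For the vertices on $C$, this is because they are incident with the outer face of $H$. The vertices of $X_z$ that are not on $C$ are at distance exactly $i$ from $z$ in $H$. Therefore
\begin{equation}\label{SumX}
\sum_{z\in Z_0}|X_z|\leq\ell+|V(C)|.
\end{equation}

\begin{claim}\label{Cut}
For each $z\in Z_0$ there is a set $Y_z\subseteq V(G)\cap\Delta$ containing $P_z\cap\Delta$, with $|Y_z|\leq60|X_z|+121w+246$, such that no component of $G-(Y_z\cup V(C))$ contains both a deep vertex and a vertex of $R_z\cap\Delta$.
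\end{claim}

\begin{claimproof}
If $R_z=\varnothing$, take $Y_z=P_z\cap\Delta$. Otherwise $|P_z|\leq2$. Redraw the part of $H$ in $\Omega_z$ in a disc whose boundary vertices are those of $X_z$. We cut this disc open from its boundary to $z$, as follows.

Suppose first that $zp\in E(H)$ for some $p\in P_z$, and take the walk given by Lemma \ref{Escape}. If it avoided $X_z$, it would stay in $H\cap\Omega_z$, so it would be closed and contractible. Let it first meet $X_z$ after $k$ steps. These $k$ steps lie in $H\cap\Omega_z$, so they are homotopic in $\Sigma$ to a path in $B_z$ of length at most $i$. Substituting this path gives an essential walk, so $D\leq i+(D+2-k)$. That is, $k\leq i+2$. Thus there is a path $\Pi$ from $z$ to $X_z$ of length at most $w+2$ that starts with $zp$ and meets $X_z$ only in its last vertex. We cut along $\Pi$, making two copies of each vertex of $\Pi-z$.

If there is no such $p$, then $z$ lies on $C$, since $P_z\neq\varnothing$. We set $\Pi:=\{z\}$ and cut along an arc from $z$ to the boundary that avoids the rest of the graph.

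In both cases, delete $z$, and pull those of its neighbors that are not in $X_z\cup V(\Pi)$ onto the boundary. The vertices of $P_z$ are consecutive around $z$, so the result is a canvas. Its front consists of the vertices of $X_z$, the copies of the vertices of $\Pi-z$, and possibly one more vertex of $P_z$. Its rim consists of the vertices of $R_z\cap\Delta$ outside $V(C)\cup V(\Pi)$. The front has at most $|X_z|+2w+4$ vertices. No vertex off the front lies in $S$, and all edges of $G$ at such a vertex are present in the canvas. By Observation \ref{Crit}, the canvas is critical.

Let $Y_z$ consist of $P_z\cap\Delta$, the vertices of $\Pi-z$, and the vertices of $G$ that have a copy in the screen given by Proposition \ref{Screen}. Then $|Y_z|\leq4+(w+2)+60(|X_z|+2w+4)$, as required. A component of $G-(Y_z\cup V(C))$ that meets $R_z\cap\Delta$ meets the rim. So all its vertices are at distance at most one from the rim, and hence at distance at most two from $z$ in $H$.
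\end{claimproof}

\begin{claim}\label{Upper}
There is no bad disc, and $N\leq2cg$.
\end{claim}

\begin{claimproof}
Let $T:=(V(C)\setminus Z)\cup\bigcup_{z\in Z_0}Y_z$, so $S\cap\Delta\subseteq T$. We have $|V(C)|\leq2w+1$, and $C=\varnothing$ if $m=0$. By (\ref{SumX}) and Claim \ref{Cut},
$$|T|\leq60\ell+61|V(C)|+(121w+246)m\leq60\ell+250wm.$$
Let $W$ be the vertex set of the union of those components of $G-T$ that lie in $\Delta$ and contain a deep vertex. By Claim \ref{Cut}, no vertex of $W$ is adjacent to a root, so all have lists of size at least five. By Observation \ref{Crit}, $G[W\cup T]$ is $T$-critical. It contains all the deep vertices, and it lies on a surface of Euler genus $g_0$. Theorem \ref{Linear}, (\ref{Layer}) and Claim \ref{Lower} now give
$$N\leq60c\ell+250cwm+cg_0\leq\frac N4+\frac N4+cg_0.$$
So $0<N\leq2cg_0$. In particular $g_0\neq0$, so there is no bad disc and $g_0=g$.
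\end{claimproof}

Thus $H=G^+$ and $g\geq1$, and $\ell\leq g/2$ by (\ref{Layer}). Let $G'$ be the subgraph of $G$ induced by the vertices at distance at least $i$ from $Z$ in $G^+$. Then $|V(G')|\leq N\leq2cg$, and $G^+$ is the union of $G'$ and the graphs $B_z$.

\begin{claim}
The cycles of $G'$ span a subspace of $H_1(\Sigma;\mathbb{Z}_2)$ of dimension $\rho\geq g/2$.
\end{claim}

\begin{claimproof}
All faces of $G^+$ are discs, so its cycles span $H_1(\Sigma;\mathbb{Z}_2)$, which has dimension $g$. The cycles of each $B_z$ are contractible. So the span is unchanged if we pass to the union of $G'$ and a breadth-first tree of each $B_z$. These trees meet $G'$ in $\ell$ vertices in total, so adding them to $G'$ raises the dimension of the cycle space by at most $\ell\leq g/2$.
\end{claimproof}

Take a spanning forest of $G'$, and add $\rho$ edges whose fundamental cycles are independent in homology. Every cycle of the resulting graph $J$ is noncontractible. Moreover, $J$ has cycle rank $\rho$ and at most $4c\rho$ vertices. We finish with a standard girth argument (compare \cite{BS}).

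Let $J'$ be a minimal subgraph of $J$ that has cycle rank $\rho'\geq1$ and at most $4c\rho'$ vertices. Suppose that $J'$ has no cycle of length at most $4c$, so $\rho'\geq2$. By minimality, $J'$ has minimum degree at least two. It has no path of $4c$ vertices of degree two, since deleting them would lower the rank by at most one. Suppressing the vertices of degree two therefore gives a multigraph of minimum degree at least three with at most $2\rho'\leq2g$ vertices. This multigraph has a cycle of length at most $2\log_2(2g)+2$. In all cases we obtain
$$\ew(G)\leq4c\,(2\log_2g+4)<D\log_2(g+2),$$
contrary to admissibility. This proves Theorem \ref{Rooted}, and with it Theorems \ref{Main} and \ref{Comp}.
\end{proof}

\section{Sharpness}\label{SharpSec}

Some lower bound on the distances is clearly needed. The logarithm is known to be necessary for edge-width \cite{Hyp}, and the same examples can be adapted to face-width.

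\begin{prop}
There are a constant $\varepsilon>0$ and embeddings of arbitrarily large Euler genus $g$ that have face-width at least $\varepsilon\log g$ and are not 5-colorable.
\end{prop}

\begin{proof}
By a theorem of Erd\H{o}s \cite{Er}, for every large $n$ there is a connected graph with at most $n$ vertices and girth $k=\Omega(\log n)$ that is not 5-colorable. Embed it so that all faces are discs. Then $g\leq n^2$, and $g\to\infty$ by Theorem \ref{Main}. Inside each face, draw $k$ concentric copies of the boundary walk as cycles, and join corresponding vertices to form a cylindrical grid attached to the walk. Consider a closed curve that meets the new graph in fewer than $k$ points. If it meets the central face of a grid, it stays inside one of the old faces. Otherwise it can be pushed outwards to a closed walk of length less than $k$ in the old graph. In both cases it is contractible.
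\end{proof}

Next we show that 3) of Theorem \ref{Main}, and the condition on noncontractible cycles in Theorem \ref{Comp}, cannot be omitted. The first example is a variant of Nevin's example on the torus \cite{N1}.

\begin{prop}\label{Mobius}
In the projective plane there are
\begin{enumerate}
\item embeddings of arbitrarily large edge-width that are not 3-colorable and have all their vertices on one face; AND
\item embeddings of arbitrarily large face-width in which a 2-coloring of one connected induced subgraph does not extend to a 5-coloring.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be large and coprime to six. The triangles $v_jv_{j+1}v_{j+2}$, with $j\in\mathbb{Z}_n$, form a M\"obius band with all its vertices on the boundary. In a 3-coloring, $v_j$ and $v_{j+3}$ would have the same color for all $j$, which is impossible. Capping the band with a disc gives an embedding of edge-width at least $n/2$. This proves 1).

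For 2), draw in this disc a cylindrical grid $K$ with $n$ concentric cycles of length $2n$. Following the boundary of the band, join each $v_j$ to its own pair of consecutive vertices of the outermost cycle. A 2-coloring of $K$ leaves the same three colors for every $v_j$, so it does not extend. A noncontractible curve that meets the central face must cross all $n$ cycles. One that avoids the central face must travel around the band, and each of the other faces spans an $O(1/n)$ fraction of the way around. So the face-width is $\Omega(n)$.
\end{proof}

Thus the bounds in Theorem \ref{Main} and Corollary \ref{FW} have the right order. We have not determined the best constants. In particular, the face in 1) of Proposition \ref{Mobius} has local width one, and our argument does not decide whether local width two is already enough in Theorem \ref{Main}.

\end{document}
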